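\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Non-unirational components]{Non-unirational components of the space of polynomial automorphisms of $\C^n$, $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the variety of polynomial automorphisms of $\C^n$ of degree at most $d$ has an irreducible component which is not unirational, for every $n\ge3$ and every large prime $d$. For suitable $d$ there are components that dominate varieties of general type of arbitrarily large dimension.
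\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:1}

A polynomial automorphism of $\C^n$ is a map $F=(f_1,\dots,f_n)\colon\C^n\to\C^n$ such that:
\begin{enumerate}
\item each $f_i$ is a polynomial;
\item $F$ is bijective, and the components of $F^{-1}$ are polynomials.
\end{enumerate}
Its degree is $\deg F=\max_i\deg f_i$, and its Jacobian determinant $\Jac F$ is a non-zero constant. A polynomial which is a component of an automorphism is called a \emph{coordinate}.

We write $\A(n,d)$ for the set of automorphisms of degree at most $d$. It is locally closed in the vector space of polynomial maps of degree at most $d$, and we give it the reduced structure. Inversion is a morphism $\A(n,d)\to\A(n,d^{\,n-1})$. These varieties are the finite dimensional pieces of the infinite dimensional group introduced by Shafarevich \cite{Sh}; their basic properties can be found in \cite{BCW} and \cite{FK}. We are concerned with the following question about them.

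\vskip0.2cm
\noindent\textbf{\underline{Problem}:} \emph{Can the automorphisms of $\C^n$ of degree at most $d$ be listed by finitely many formulas that depend rationally on free parameters? In particular, are the irreducible components of $\A(n,d)$ unirational?}
\vskip0.2cm

In the plane such formulas are provided by the theorem of Jung and van der Kulk \cite{Ju,vdK}. It attaches to each automorphism a sequence of integers $d_i\ge2$, its polydegree, whose product is the degree (see \S\,\ref{ss:21}). Friedland and Milnor described the corresponding strata.

\begin{theorem}[\cite{FM}]\label{t:FM}
The automorphisms of $\C^2$ of polydegree $(d_1,\dots,d_l)$ form an irreducible constructible set of dimension $d_1+\dots+d_l+6$, which is the image of a rational variety. Hence all the components of $\A(2,d)$ are unirational.
\end{theorem}

The way in which these strata fit together was studied in \cite{F1}, \cite{EF} and \cite{F2}. Much less is known for $n\ge3$. The automorphisms of $\C^3$ of degree three are classified in \cite{BvS}. Shestakov and Umirbaev \cite{SU2} proved that affine and triangular maps do not generate the automorphism group of $\C^3$, and Edo and Poloni \cite{EP} proved that the subgroup they generate is not closed. For the position of the automorphisms among the maps of Jacobian one, see \cite{Je}. These results do not rule out a parametrization by formulas of some other kind, and as far as we know no non-unirational component was known for any $n$ and $d$. We will show that such components exist as soon as $n\ge3$.

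Our examples have the form $(f_1,f_2,z)$, where $(f_1,f_2)$ is a plane automorphism depending polynomially on $z$. Its degree drops on certain planes $z=z_i$, and each of these planes singles out an $M$-th root $w_i$ of $z_i^2-1$. In this way the automorphism determines a finite set of points on the curve $w^M=z^2-1$. The main step is to show that these points survive every small deformation inside $\A(3,d)$. The result is the following.

\begin{main}\label{t:A}
There is an integer $d_0$ such that, for every $n\ge3$ and every prime $d\ge d_0$, the variety $\A(n,d)$ has an irreducible component whose smooth projective models carry a non-zero holomorphic $4$-form. This component is not rationally connected, and so it is not unirational.
\end{main}

Thus the answer to the problem is positive in all degrees if, and only if, $n\le2$. Since $\C$ is uncountable, for $n$ and $d$ as in the theorem even countably many rational formulas are not enough. For the Hilbert scheme of points, the analogous question was answered in \cite{FPS} by other methods.

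We treat $n=3$ in \S\S\,\ref{ss:32} and \ref{ss:33}, and pass to higher dimensions in \S\,\ref{ss:34}. Components that dominate varieties of general type are obtained in \S\,\ref{s:4}.

\section{Preliminaries}\label{s:2}

\subsection{Automorphisms of the plane}\label{ss:21}

Let $K$ be a field and let $\phi=(f_1,f_2)$ be a non-affine automorphism of $K^2$. We use coordinates $(x,y)$ in the source and $(u,v)$ in the target. By the theorem of Jung and van der Kulk there are $y_0,\dots,y_{l+1}\in K[x,y]$, and polynomials $P_i\in K[T]$ of degrees $d_i\ge2$, such that:
\begin{itemize}
\item $y_0$ and $y_1$ are independent linear forms;
\item $y_{i+1}=y_{i-1}+P_i(y_i)$ for $1\le i\le l$;
\item $(f_1,f_2)$ is the image of $(y_l,y_{l+1})$ under an affine automorphism of $K^2$.
\end{itemize}
The sequence $(d_1,\dots,d_l)$ is the \emph{polydegree} of $\phi$.

\begin{rem}\label{r:chain}
The recurrence can be read in both directions. For $i\ge1$ the polynomial $y_i$ has degree $d_1\cdots d_{i-1}$, and its leading form is proportional to a power of $y_1$. For $i\le l$ the polynomial $y_i\circ\phi^{-1}\in K[u,v]$ has degree $d_{i+1}\cdots d_l$, and its leading form is proportional to a power of the linear part of $y_l\circ\phi^{-1}$.
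\end{rem}

We will take $K=\C(z)$, and we will have to control the poles of the decomposition. The next lemma does this by means of the approximate roots of Abhyankar and Moh \cite{AM}.

\begin{lemma}\label{l:monic}
Let $\OO\subset K=\C(z)$ be the local ring at a point of $\C$. Let $p_1,p_2\in\OO[x,y]$ be such that $\Jac(p_1,p_2)$ is a unit of $\OO$. Assume that
\[
p_2=Q(p_1)+p_0,
\]
where $Q\in K[T]$ has degree $k\ge2$, $p_0\in K[x,y]$, $p_0(0,0)=0$ and $\deg_yp_0<\deg_yp_1$. Assume also that the leading coefficients $\eta_1,\eta_2$ of $p_1,p_2$ with respect to $y$ lie in $\OO$, and that $\eta_2$ is a unit. Then $\eta_1$ is a unit and $p_0\in\OO[x,y]$.
\end{lemma}

\begin{proof}
We may suppose $\eta_2=1$. Set $j=\deg_yp_1$. There is a unique $p\in K[x][y]$, monic of degree $j$ in $y$, with $\deg_y(p_2-p^k)<j(k-1)$. Its coefficients are polynomials over $\mathbb Q$ in those of $p_2$, so $p\in\OO[x,y]$. Completing the $k$-th power in $Q(p_1)$ shows that $p=p_1/\eta_1+\tau$ for some $\tau\in K$. Hence $\Jac(p_1,p_2)=\eta_1\Jac(p,p_2)$, and $\eta_1$ is a unit. The remainder of the division of $p_2$ by the monic polynomial $p$ lies in $\OO[x,y]$, and it differs from $p_0$ by an element of $K$. As $p_0(0,0)=0$, we get $p_0\in\OO[x,y]$.
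\end{proof}

\subsection{Relations between leading forms}\label{ss:22}

Let $F=(f_1,f_2,f_3)$ be an automorphism of $\C^3$ and let $\bar f_i$ be the leading form of $f_i$. Give the variable $X_i$ the weight $\deg f_i$, and set $\nabla=\deg f_1+\deg f_2+\deg f_3-3$. We need a variant of a bound of Bonnet and V\'en\'ereau \cite{BV}. As in that paper, the proof is the ``parachute'' argument of \cite{SU1} and \cite{Ve}.

\begin{proposition}\label{p:par}
Assume that $\bar f_1,\bar f_2$ are algebraically independent and that $\deg F^{-1}>\nabla+1$. Then the ideal of relations among $\bar f_1,\bar f_2,\bar f_3$ is generated by an irreducible weighted homogeneous polynomial $\Phi$, which involves $X_3$ and has weighted degree $\omega\le\nabla$.
\end{proposition}

\begin{proof}
Some component $R$ of $F^{-1}$ has weighted degree $\delta>\nabla+1$. Since $R(F)$ has degree one, the weighted leading form $\bar R$ is a relation. The ideal of relations is therefore a graded prime of height one. Let $\Phi$ be a generator; it involves $X_3$ by hypothesis.

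Write $\bar R=\Phi^jR_1$ with $\Phi\nmid R_1$. Then $\partial_3^j\bar R\equiv j!\,(\partial_3\Phi)^jR_1\not\equiv0$ modulo $\Phi$, so $(\partial_3^jR)(F)$ has degree exactly $\delta-j\deg f_3$. For any polynomial $Q$ we have
\[
(\partial_3Q)(F)=\Jac(f_1,f_2,Q(F))/\Jac F,
\]
which has degree at most $\deg Q(F)+\deg f_1+\deg f_2-3$. Using this $j$ times we find $\delta\le1+j\nabla$. Hence $j\ge2$, and $j\omega\le\delta\le1+j\nabla$ gives $\omega\le\nabla$.
\end{proof}

\subsection{The varieties $W(m,\rho)$}\label{ss:23}

Fix an odd prime $m$ and an integer $\rho\ge1$. Set $M=m+1$ and
\[
C=\{(z,w)\in\C^2\,;\ w^M=z^2-1\}.
\]
Let $\Gamma$ be the finite group of automorphisms of $C^\rho$ generated by the permutations of the factors and by the maps $(z_i,w_i)_i\mapsto(\pm z_i,\epsilon w_i)_i$. Here $\epsilon^M=1$, and both $\epsilon$ and the sign are independent of $i$. We define
\[
W=W(m,\rho)=C^\rho/\Gamma.
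\]

The forms $\omega_j=w^{j-1}dw/z$, $0<j<M/2$, are holomorphic on the smooth completion of the curve $z^2=w^M+1$. Given $J=(j_1,\dots,j_k)$ with $k\le\rho$ and $0<j_1<\dots<j_k<M/2$, consider on $C^\rho$ the $k$-form
\[
\Omega_J=\bigwedge_{b=1}^k\Big(\sum_{i=1}^\rho pr_i^*\,\omega_{j_b}\Big).
\]

\begin{lemma}\label{l:forms}
If $k$ is even and $M$ divides $j_1+\dots+j_k$, then $\Omega_J$ descends to a non-zero holomorphic form on every smooth projective model of $W$.
\end{lemma}

\begin{proof}
The coefficient of $\frac{dw_1}{w_1z_1}\wedge\dots\wedge\frac{dw_k}{w_kz_k}$ in $\Omega_J$ is $\det(w_a^{j_b})_{1\le a,b\le k}\ne0$. The hypotheses say that $\Omega_J$ is $\Gamma$-invariant. So it is the pull-back of $1/|\Gamma|$ times its trace, and the trace of a holomorphic form under a generically finite map of smooth projective varieties is holomorphic.
\end{proof}

\subsection{A family of automorphisms of $\C^3$}\label{ss:24}

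Given a further integer $N$, set
\[
\kappa=(m-1)\rho+2,\qquad e=m^2N,\qquad d=e+\kappa.
\]

\begin{definition}
The triple $(m,\rho,N)$ is \emph{admissible} if $d$ is prime and $N\ge N_0(m,\rho)$. The bound $N_0(m,\rho)$ is chosen so that the finitely many estimates below that require $N$ to be large are valid. In particular $N>m^2$ and $d<2e$.
\end{definition}

From now on the triple is admissible. Note that $\kappa$ is even, so that $e$ is odd.

Let $S\subset C^\rho$ be the open set of points $s=(z_i,w_i)_i$ with $z_1,\dots,z_\rho$ distinct and all $w_i\ne0$. For $s\in S$ put
\[
r=\prod_i(z-z_i),\qquad q=z^2-1.
\]
Let $\beta\in\C[z]$ be the polynomial of degree $<\rho$ with $\beta(z_i)=w_i$, and let $\alpha$ be its inverse modulo $r^2$, of degree $<2\rho$. Thus
\begin{equation}\label{eq:cong}
\alpha\beta\equiv1\pmod{r^2},\qquad\beta^M\equiv q\pmod r.
\end{equation}
Define
\[
h(\xi,y)=r^2y+\alpha\xi+r\xi^m,\qquad g(\xi,y)=\frac{\xi-\beta h+rq\,h^m}{r^2},
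\]
\[
\Xi(u,v)=r^2u+\beta v-rq\,v^m,\qquad Y(u,v)=\frac{v-\alpha\,\Xi-r\,\Xi^m}{r^2}.
\]
Modulo $r^2$ the two numerators are $r(q\alpha^m-\beta)\xi^m$ and $r(q\alpha-\beta^m)v^m$, and both vanish by (\ref{eq:cong}). So $(g,h)$ is an automorphism of the plane over $\C[z]$, of Jacobian one, with inverse $(\Xi,Y)$. It is one of the automorphisms of length two studied in \cite{EV}, which generalize Nagata's example.

Finally, for a monic polynomial $P\in\C[y]$ of degree $N$ with $P(0)=0$, we set
\begin{equation}\label{eq:F}
F_{s,P}=\big(g(x+P(y),y),\ h(x+P(y),y)+z^d,\ z\big).
\end{equation}
Its inverse is $(\Xi-P(Y),Y,z)$, with $\Xi$ and $Y$ evaluated at $(u,v-z^d)$.

\vskip.1in
\noindent\textbf{Notation.} For an automorphism $(f_1,f_2,z)$ we write $\phi=(f_1,f_2)$, and we denote by $\phi_t$ the automorphism of $\C^2$ obtained by setting $z=t$.

\begin{lemma}\label{l:basic}
The automorphism $F=F_{s,P}=(f_1,f_2,z)$ has the following properties.
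\begin{itemize}
\item[(a)] The leading forms of $f_1$ and $f_2$ are $z^\kappa y^e$ and $z^d$. In particular $F\in\A(3,d)$.
\item[(b)] The coefficient of $x^{m^2}$ in $f_1$ is $r^{m-1}q$, that of $x^m$ in $f_2$ is $r$, and that of $v^{m^2}$ in $y\circ F^{-1}$ is $r^{m-1}q^m$.
\item[(c)] $\deg F^{-1}>3d$.
\item[(d)] If $r(t)q(t)\ne0$, then $\deg(\ell\circ\phi_t^{-1})\ge m^2$ for every non-constant $\ell\in\C[x,y]$ of degree at most $m^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\C[z]$ the leading forms of $g$, $h$ and $Y$ are $r^{m-1}q\,\xi^{m^2}$, $r\xi^m$ and $r^{m-1}q^mv^{m^2}$. This gives (b). The total degrees of these three polynomials are bounded independently of $N$. For large $N$ this gives (a), and it shows that $Y(0,-z^d)$ has degree at least $m^2d$, which is (c).

If $r(t)q(t)\ne0$, the components of $\phi_t^{-1}$ have degrees $m^2N$ and $m^2$. As $N>m^2$, the polynomials $(x^iy^j)\circ\phi_t^{-1}$ with $i+j\le m^2$ have distinct degrees $m^2(Ni+j)$. This proves (d).
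\end{proof}

Let $\E\subset\A(2,d)$ be the closure of the set of automorphisms whose polydegree satisfies $\sum d_i\le N-8$. By theorem \ref{t:FM}, $\dim\E\le N-2$.

\begin{definition}
The pair $(s,P)$ is \emph{generic} if the restriction of $F_{s,P}$ to $z=0$ does not belong to $\E$.
\end{definition}

Generic pairs exist: for fixed $s$ this restriction determines $P$, and $P$ varies in a space of dimension $N-1$.

\subsection{Deformations with constant Milnor number}\label{ss:25}

The following facts are used only in \S\,\ref{ss:34}. If $X\subset\p^k$ is a hypersurface with isolated singularities, let $\mu(X)$ be the sum of its Milnor numbers. It is upper semicontinuous in $X$, and
\begin{equation}\label{eq:euler}
\chi(X)=\chi(X')+(-1)^k\mu(X),
\end{equation}
where $X'$ is a smooth hypersurface of the same degree \cite[Ch.~5, \S\,4]{Di}.

\begin{theorem}\label{t:mu}
Let $p_0=x_1^{a_1}+\dots+x_k^{a_k}$, $a_i\ge3$, and let $p$ be a polynomial of bounded degree sufficiently close to $p_0$. Assume that the Milnor numbers of the singular points of $(p=0)$ near the origin add up to the Milnor number of $p_0$. Then:
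\begin{itemize}
\item[(a)] there is only one such singular point;
\item[(b)] in suitable local coordinates at this point, $p=p_0+\sum c_\nu x^\nu$, where the sum is over exponents with $\nu_i\le a_i-2$ and $\sum\nu_i/a_i\ge1$.
\end{itemize}
\end{theorem}

Part (a) is the non-splitting theorem of Gabrielov, Lazzeri and L\^e; see \cite{Ga,Le}. Part (b) is Varchenko's description \cite{Va} of the $\mu$-constant stratum in the miniversal deformation of a quasi-homogeneous singularity. We will use it to compute multiplicities, as in \cite{OS}.

\section{Proof of theorem \ref{t:A}}\label{s:3}

\subsection{Plan of the proof}\label{ss:31}

Both of our theorems come from the next statement.

\begin{proposition}\label{p:main}
If $(m,\rho,N)$ is admissible and $n\ge3$, then some irreducible component of $\A(n,d)$ has a dominant rational map to $W(m,\rho)$.
\end{proposition}

To deduce theorem \ref{t:A}, take $m=11$. Given a prime $d$, choose $\rho\in\{4,\dots,124\}$ with $10\rho+2\equiv d\pmod{121}$, and put $N=(d-10\rho-2)/121$. Only finitely many $\rho$ occur, so the triple is admissible for all large $d$. Lemma \ref{l:forms} applies to $J=(1,2,4,5)$, since $M=12$. The resulting $4$-form pulls back to a non-zero holomorphic form on any smooth projective model of the component. A rationally connected manifold has no such form.

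For the proposition with $n=3$, fix a generic pair $(s_0,P_0)$ and set $F_0=F_{s_0,P_0}$. In what follows $r$ and $z_1,\dots,z_\rho$ refer to $s_0$. We study an arbitrary $F=(f_1,f_2,f_3)\in\A(3,d)$ close to $F_0$ in the usual topology, shrinking the neighborhood finitely many times.

\vskip.1in
\noindent\textbf{Notation.} To \emph{normalize} $F$ is to replace it by $L'\circ F\circ L$, where $L$ and $L'$ are affine, depend regularly on $F$ near $F_0$, and are the identity when $F$ belongs to the family (\ref{eq:F}).
\vskip.1in

In \S\,\ref{ss:32} we show that, once normalized, $F$ fixes $z$ and has the same polydegree as $F_0$ over $\C(z)$. In \S\,\ref{ss:33} we locate the poles of the decomposition and extract from them a point of $W$. In \S\,\ref{ss:34} we add one variable at a time.

\subsection{The decomposition of a nearby automorphism}\label{ss:32}

\begin{lemma}\label{l:z}
After normalization, $f_3=z$.
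\end{lemma}

\begin{proof}
Let $H_i$ be the homogeneous part of degree $d$ of $f_i$. The forms $H_1,H_2$ are close to $z^\kappa y^e,z^d$. They are therefore linearly independent and, having the same degree, algebraically independent. Subtract from $f_3$ the linear combination of $f_1,f_2$ that removes the monomials $z^\kappa y^e$ and $z^d$. Then either $H_3=0$ or $H_1,H_2,H_3$ are linearly independent.

Set $k=\deg f_3$. The condition $\deg F^{-1}>3d$ is open, so proposition \ref{p:par} provides a relation $\Phi$ of weighted degree
\begin{equation}\label{eq:omega}
\omega\le2d+k-3.
\end{equation}

Suppose that $k=d$. Then $\Phi$ is an irreducible quadratic form. By unique factorization the span of the $H_i$ has a basis $\psi U^2,\psi UV,\psi V^2$, where $\psi$ is a form and $U,V$ are independent forms of the same degree $j\le d/2$. Thus
\begin{equation}\label{eq:conic}
H_1=\psi\,\gamma_1(U,V),\qquad H_2=\psi\,\gamma_2(U,V)
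\end{equation}
for two binary quadratic forms $\gamma_1,\gamma_2$.

Assume that this happens along a sequence converging to $F_0$. Fix Hermitian norms, and take $\psi$ of norm one and $U,V$ orthonormal. Along a subsequence $j$ is constant and $\psi,U,V$ converge. The linear map $\gamma\mapsto\psi\,\gamma(U,V)$ is still injective in the limit, so $\gamma_1,\gamma_2$ converge as well. Hence (\ref{eq:conic}) holds for $F_0$, and $(y/z)^e=\gamma(U/V)$ for a rational function $\gamma$ of degree one or two. The field $\C(y/z)$ is algebraically closed in $\C(x,y,z)$. So $U/V=\theta(y/z)$, where $\theta$ is rational of degree at most $d/2$, and $e=\deg\gamma\cdot\deg\theta$. This is impossible, because $e$ is odd and $e>d/2$.

Therefore $1\le k<d$. The irreducible polynomial $\Phi$ is not a multiple of $X_3$, so it has a monomial free of $X_3$, and $d$ divides $\omega$. It also has a monomial in which $X_3$ has an exponent $i>0$. Then $d$ divides $ik$, and since $d$ is prime, $i\ge d$. Now (\ref{eq:omega}) gives $kd\le2d+k-3$, which forces $k=1$. Thus $f_3$ is an affine function close to $z$, and we take it as the third coordinate of the source.
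\end{proof}

Choose disjoint closed discs $\Delta_1,\dots,\Delta_\rho,\Delta_+,\Delta_-$ centered at $z_1,\dots,z_\rho,1,-1$, and let $\Delta$ be their union. Zeros will be counted with multiplicity. Set $K=\C(z)$.

\begin{lemma}\label{l:shape}
After normalization we have
\begin{equation}\label{eq:shape}
\xi=x+P(y),\qquad f_2=a\,y+A(\xi),\qquad f_1=\frac{\xi-B(f_2)}{a},
\end{equation}
where $a\in K^*$, the polynomials $P,A,B\in K[T]$ have degrees $N,m,m$, and $P(0)=0$. Moreover, the coefficient of $y^e$ in $f_1$ is a polynomial in $z$ with no zero outside $\Delta$.
\end{lemma}

\begin{proof}
Apply \S\,\ref{ss:21} to $\phi=(f_1,f_2)$ over $K$. For all but finitely many $t\in\C$ the decomposition specializes to a decomposition of $\phi_t$ with the same polydegree $(d_1,\dots,d_l)$.

\vskip.05in
\emph{Step 1: $d_2\cdots d_l=m^2$.} The set $\E$ is closed and $(s_0,P_0)$ is generic. Hence $\phi_t\notin\E$ for $t=0$, and so for general $t$. It follows that
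\[
d_1+\dots+d_l\ge N-7,\qquad d_1\cdots d_l\le d=m^2N+\kappa.
\]
Let $d_j$ be the largest of the $d_i$ and let $\nu$ be the product of the others. Since $l\le\log_2d$, we have $d_j\ge(N-7)/\log_2d$, so that $\nu=O(\log N)$. The constants depend only on $m$ and $\rho$. The sum of the other $d_i$ is at most $\nu$, so $d_j\ge N-O(\log N)$. For large $N$ this gives $\nu\le d/d_j<m^2+1$, that is, $\nu\le m^2$.

The conclusion of lemma \ref{l:basic}(d) is a Zariski open condition on an element of $\A(2,d)$, since it expresses the injectivity of a linear map that depends regularly on that element. It holds for $\phi_t$ at one fixed value of $t$, because $F$ is close to $F_0$, and so it holds for general $t$. Apply it to $y_j$, whose degree is $d_1\cdots d_{j-1}\le m^2$. By remark \ref{r:chain} we get $d_{j+1}\cdots d_l\ge m^2$. Therefore $j=1$ and $\nu=m^2$.

\vskip.05in
\emph{Step 2: we may take $y_1=y$.} The degree of $\phi$ in $(x,y)$ is $e'=m^2d_1$. The monomial $z^\kappa y^e$ occurs in $f_1$, so $e'\ge e$. Also $\deg y_l\le d/2<e$. Hence $f_1$ has degree $e'$ in $(x,y)$, with leading form proportional over $K$ to $y_1^{e'}$.

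Let $\ell\in\C[z][x,y]$ be a multiple of $y_1$ with coprime coefficients. By Gauss' lemma $\ell^{e'}$ divides a non-zero polynomial of total degree at most $d<2e'$. So $\ell$ has constant coefficients.

Choose a monomial $v^ez^i$ that occurs in $x\circ F_0^{-1}$. It does not occur in $y\circ F_0^{-1}$, nor in $\ell\circ F^{-1}$, as both have degree $m^2$ in $(u,v)$. Hence $\ell$ is proportional to $y+\varepsilon x$, where $-\varepsilon$ is the ratio of the coefficients of this monomial in $y\circ F^{-1}$ and $x\circ F^{-1}$. We normalize so that $\varepsilon=0$. Then $y_2$ is an affine function over $K$ of $\xi=x+P(y)$, where $P\in K[T]$ has degree $d_1$ and $P(0)=0$.

\vskip.05in
\emph{Step 3: $d_1=N$.} As a polynomial in $(\xi,y)$, $f_1$ has leading form $b\,\xi^{m^2}$ with $b\in K$. This $b$ is the coefficient of $x^{m^2}$ in $f_1$, so it is a polynomial close to $r^{m-1}q$. By Rouch\'e's theorem,
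\begin{equation}\label{eq:b}
b\text{ has $m-1$ zeros in each $\Delta_i$ and one zero in each of $\Delta_+,\Delta_-$.}
\end{equation}
Let $\pi\in K$ be the leading coefficient of $P$, and let $c_1,c_2\in\C[z]$ be the coefficients of $y^{e'}$ in $f_1,f_2$. Then $c_1=b\,\pi^{m^2}$. The zeros of $b$ in $\Delta$ have multiplicity less than $m^2$, so $\pi$ has no pole in $\Delta$. Thus $c_1$ has at least $\kappa$ zeros in $\Delta$. But
\[
e'+\deg c_1\le d=e+\kappa.
\]
We conclude that $e'=e$, that $d_1=N$, that $\deg c_1=\kappa$, and that all the zeros of $c_1$ lie in $\Delta$.

\vskip.05in
\emph{Step 4: the remaining factors.} Write $c_2/c_1=\sigma_2/\sigma_1$ with $\sigma_1,\sigma_2\in\C[z]$ coprime. The linear part of $y_l\circ\phi^{-1}$ is proportional to $\sigma_1v-\sigma_2u$. By remark \ref{r:chain} and Gauss' lemma, $\sigma_1^{m^2}$ divides the coefficient of $v^{m^2}$ in $y\circ F^{-1}$. This coefficient is close to $r^{m-1}q^m$, so it has at most $m$ zeros in each disc. Hence $\sigma_1$ has no zero in $\Delta$. Since it divides $c_1$, it is constant.

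As $\deg c_2\le\kappa=\deg c_1$, the ratio $c_2/c_1$ is a constant. It is the ratio of the coefficients of $z^\kappa y^e$ in $f_2$ and $f_1$, and we normalize so that it vanishes. Now $f_2$ is an affine function of $y_l$ over $K$.

Since $m$ is prime, $(d_2,\dots,d_l)$ is $(m^2)$ or $(m,m)$. In the first case $f_2$ would have degree one in $x$, whereas its coefficient of $x^m$ is close to $r$. So the second case holds. This gives $f_2=ay+A(\xi)$ and $f_1=a'(\xi-B(f_2))$, with $a,a'\in K^*$ and $A,B$ of degree $m$. Finally $aa'=\Jac F$, and we divide $f_1$ by this constant.
\end{proof}

\subsection{End of the proof in dimension three}\label{ss:33}

We keep the notation $b,\pi,c_1$ of the last proof. Write $A=\sum A_jT^j$ and $B=\sum B_jT^j$. Since $A(T)=f_2(T,0,z)$, the $A_j$ are polynomials in $z$. Set
\[
r_F=A_m,\qquad q_F=b/r_F^{\,m-1}.
\]
The next lemma shows that the congruences (\ref{eq:cong}) leave a trace on every nearby automorphism.

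\begin{lemma}\label{l:roots}
In the above situation:
\begin{itemize}
\item[(a)] $r_F$ has degree $\rho$, with one zero $z_i'$ in each $\Delta_i$;
\item[(b)] $q_F$ is a polynomial of degree two, with one zero in each of $\Delta_+,\Delta_-$;
\item[(c)] the number $q_F(z_i')\,A_1(z_i')^M$ is non-zero and does not depend on $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\OO$ be the local ring at a point outside $\Delta$, so that $c_1$ is a unit. Lemma \ref{l:monic}, applied to $(p_2,p_1,p_0)=(f_1,f_2,\xi/a)$, shows that $r_F\pi^m$ is a unit and that $\xi/a\in\OO[x,y]$. In particular $1/a\in\OO$. A second application, to $(f_2,\xi/a,ay)$, shows that $\pi/a$ is a unit and that $a\in\OO$. Hence $a$, $\pi$, $r_F$ and $b$ are units. So all the zeros of the polynomials $r_F$ and $b$ lie in $\Delta$. Since $r_F$ is close to $r$, part (a) follows from Rouch\'e's theorem.

\begin{claim}\label{cl:a}
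We have $a=\lambda\,r_F^2$ for some $\lambda\in\C^*$.
\end{claim}

We postpone the proof of the claim. Fix $t\in\C$, and let $\ord$ be the order of vanishing at $z=t$, extended to $K[T]$ by taking the minimum over the coefficients. Suppose that $Q\in K[T]$ is such that $(z-t)^{-\ord Q}Q$ reduces to a non-constant polynomial at $z=t$. The powers of this reduction are linearly independent, so
\begin{equation}\label{eq:ord}
\ord\Big(\sum_jR_jQ^j\Big)=\min_j\,(\ord R_j+j\ord Q)\qquad\text{for all }R_j\in K.
\end{equation}

Take $t=z_i'$, and let $\mm$ be the maximal ideal of the local ring $\OO$ at this point. Setting $y=0$ in (\ref{eq:shape}) and using the claim, we obtain
\begin{equation}\label{eq:BA}
B(A(T))=T-a\,f_1(T,0,z)\equiv T\pmod{\mm^2}.
\end{equation}
The proof of the claim will also show that $A$ has degree exactly one modulo $\mm$. So $B\in\OO[T]$ by (\ref{eq:ord}), and $A=A_0+A_1T+R(T)$, where $A_1$ is a unit and $R\in\mm[T]$. Put
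\[
A^*(T)=T'-\frac{R(T')}{A_1},\qquad T'=\frac{T-A_0}{A_1}.
\]
Then $A(A^*(T))\equiv T$ modulo $\mm^2$, and (\ref{eq:BA}) gives $B\equiv A^*$. Comparing the coefficients of $T^m$, we find
\[
B_m\equiv-\,r_F/A_1^{M}\pmod{\mm^2}.
\]
By (\ref{eq:shape}) we have $b=-B_mr_F^m/a$, that is, $q_F=-B_m/(\lambda r_F)$. Since $r_F$ generates $\mm$, the function $q_F$ is regular at $z_i'$ and
\[
q_F(z_i')\,A_1(z_i')^M=1/\lambda.
\]
This proves (c). It also shows that $q_F$ is a polynomial and that $b$ vanishes to order $m-1$ at $z_i'$. All the zeros of $b$ lie in $\Delta$, so (b) follows from (\ref{eq:b}).
\end{proof}

\begin{proof}[Proof of claim \ref{cl:a}]
First we check that $P$ has polynomial coefficients. Suppose that $\ord P<0$ at some point. Since $P(0)=0$, formula (\ref{eq:ord}) applies to $Q=P$. The zeros of $r_F$ are simple and $m\ge3$, so
\[
\ord A'(P)\le\ord r_F+(m-1)\ord P\le1-(m-1)<0.
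\]
This is absurd, because $A'(P(y))=\partial_xf_2(0,y,z)$ is a polynomial. Hence $P\in\C[z][T]$, and by (\ref{eq:shape}) also $a\in\C[z]$.

If $a(t)=0$, the second component of $\phi_t$ is $A(x+P(y))|_{z=t}$. It has no critical point, so $A|_{z=t}$ has degree exactly one. In particular $r_F(t)=0$.

It remains to find the multiplicities. The coefficients of $y$ and of $x^{m-1}y$ in $f_2$ are $a+A_1P'(0)$ and $m\,r_FP'(0)$. Eliminating $P'(0)$, we see that $r_Fa$ is a polynomial expression in the coefficients of $f_2$. It is therefore close to $r^3$, and has three zeros in each $\Delta_i$. So $a$ has two zeros in $\Delta_i$, and both are equal to $z_i'$.
\end{proof}

We can now prove proposition \ref{p:main} for $n=3$. Choose an affine function $\zeta(z)$ that sends the zeros of $q_F$ to $1$ and $-1$. By lemma \ref{l:roots}(c) there is $\theta\in\C^*$ such that
\[
\Big(\zeta(z_i'),\ \frac{\theta}{A_1(z_i')}\Big)\in C\qquad\text{for }i=1,\dots,\rho.
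\]
A change in the order of the $z_i'$, in $\zeta$ or in $\theta$ moves this point of $C^\rho$ by an element of $\Gamma$. We obtain a well defined point $\Psi(F)\in W$. If $(s,P)$ is close to $(s_0,P_0)$, then $\Psi(F_{s,P})$ is the class of $s$.

The family (\ref{eq:F}) is irreducible, so it lies in an irreducible component $Z$ of $\A(3,d)$. A neighborhood of $F_0$ in $Z$ is Zariski dense, and on it the coefficients of $r_F$, $q_F$ and $A_1$ are given by rational functions. Performing the above construction over the algebraic closure of $\C(Z)$, we get a Galois invariant point of $W$. Thus $\Psi$ defines a rational map $Z\dashrightarrow W$. The map $\Psi$ is continuous near $F_0$, and its values on the family (\ref{eq:F}) cover an open subset of $W$. Hence this rational map is dominant.

\subsection{Proof of theorem \ref{t:A} in the case $n\ge4$}\label{ss:34}

Let $n\ge3$ and $d\ge4$, and write $x=(x_1,\dots,x_n)$. To $G\in\A(n,d)$ we associate
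\[
\widehat G=\big(x_0+x_1^d+\dots+x_n^d,\ G(x)\big)\in\A(n+1,d).
\]

\begin{lemma}\label{l:stab}
For every $G_0\in\A(n,d)$ there is a map $\Pi$, from a neighborhood of $\widehat G_0$ in $\A(n+1,d)$ to $\A(n,d)$, which is given by regular functions and satisfies $\Pi(\widehat G)=G$.
\end{lemma}

Proposition \ref{p:main} follows. Indeed, apply the operation $G\mapsto\widehat G$ to the family (\ref{eq:F}) $n-3$ times, and take a component of $\A(n,d)$ that contains the resulting irreducible family. Composing the maps $\Pi$ with $\Psi$ and arguing as at the end of \S\,\ref{ss:33}, we get a dominant rational map from this component to $W$.

The lemma rests on the stability of the singular point at infinity of the coordinate $p=x_0+x_1^d+\dots+x_n^d$.

\begin{claim}\label{cl:cone}
Let $f$ be a coordinate of degree $d$ close to $p$, with leading form $\bar f$. Then the hypersurface $(\bar f=0)\subset\p^n$ has a unique singular point $[\mathbf v]$, and the derivative $\partial_{\mathbf v}f$ is constant.
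\end{claim}

\begin{proof}
Let $X_f\subset\p^{n+1}$ be the closure of $(f=0)$, and let $X_f^\infty=(\bar f=0)$ be its section by the hyperplane at infinity $(t=0)$. For $f=p$ each of them has just one singular point, with local equations
\[
t^{d-1}+x_1^d+\dots+x_n^d\qquad\text{and}\qquad x_1^d+\dots+x_n^d.
\]
For $f$ close to $p$ the singularities remain isolated. Since $(f=0)\simeq\C^n$, we have $\chi(X_f)-\chi(X_f^\infty)=1$. By (\ref{eq:euler}), the sum $\mu(X_f)+\mu(X_f^\infty)$ does not depend on $f$. Both terms are upper semicontinuous, so both are the same as for $p$, and theorem \ref{t:mu} applies to each hypersurface.

In both cases the monomials allowed by theorem \ref{t:mu}(b) have degree at least $d$. So $X_f^\infty$ has a single singular point, of multiplicity $d$. Likewise $X_f$ has a single singular point, of multiplicity $d-1$, whose tangent cone is a multiple hyperplane. The latter point is at infinity, because $f$ has no critical point. It is then singular on $X_f^\infty$, so the two points coincide.

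Choose linear coordinates on $\C^{n+1}$ in which this point is the direction of the $x_0$-axis. The homogenization of $f$ becomes
\[
x_0\,L(x,t)^{d-1}+Q(x,t),
\]
where $L$ is a linear form. Multiplicity $d$ on $X_f^\infty$ means that $L(x,0)=0$. Hence $\partial f/\partial x_0$ is constant.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:stab}]
In claim \ref{cl:cone} we scale $\mathbf v$ so that its $x_0$-component is one. The vanishing of the coefficients of $x_1^{d-1},\dots,x_n^{d-1}$ in $\partial_{\mathbf v}\bar f$ is then an invertible linear system for the other components. So $\mathbf v$ depends regularly on $f$.

Let $F=(f_0,\dots,f_n)$ be close to $\widehat G_0$, and let $H_j$ be the homogeneous part of degree $d$ of $f_j$. Fix $j\ge1$. For small $\varepsilon$ the claim applies to the coordinate $f_0+\varepsilon f_j$. It gives a vector $\mathbf v=\mathbf v(\varepsilon)$, holomorphic in $\varepsilon$, with $\partial_{\mathbf v}(H_0+\varepsilon H_j)=0$. Differentiating with respect to $\varepsilon$, we get
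\[
\partial_{\mathbf v}H_j=-\partial_{\mathbf v'}(H_0+\varepsilon H_j).
\]
Applying $\partial_{\mathbf v}$ gives $\partial_{\mathbf v}^2H_j=0$, and therefore $\partial_{\mathbf v}^2H_0=0$. So $(H_0=0)$ has multiplicity at least $d-1$ at $[\mathbf v(\varepsilon)]$. It has only one singular point, and hence $\mathbf v(\varepsilon)=\mathbf v(0)$. It follows that $\partial_{\mathbf v(0)}f_j$ is constant for every $j$.

Make the linear change in the source that takes $\mathbf v(0)$ to the first basis vector and fixes the hyperplane $x_0=0$. Then $f_j=\lambda_jx_0+g_j(x)$, where the $\lambda_j$ are constants and $\lambda_0$ is close to one. We set
\[
\Pi(F)=\Big(g_j-\frac{\lambda_j}{\lambda_0}\,g_0\Big)_{1\le j\le n}.
\]
The map $(\lambda_0x_0+g_0,\Pi(F))$ is an automorphism of $\C^{n+1}$, so $\Pi(F)\in\A(n,d)$. By construction $\Pi$ is given by regular functions and $\Pi(\widehat G)=G$.
\end{proof}

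This completes the proof of proposition \ref{p:main} and of theorem \ref{t:A}.

\section{Components that dominate varieties of general type}\label{s:4}

For theorem \ref{t:A} we fixed $m$ and used a single form on $W(m,\rho)$. When $m$ is large with respect to $\rho$ there are enough forms to obtain a stronger conclusion.

\begin{main}\label{t:B}
Let $\rho\ge6$ be even. There are infinitely many primes $d$ such that, for every $n\ge3$, some irreducible component of $\A(n,d)$ dominates a variety of general type of dimension $\rho$.
\end{main}

\begin{proof}
Let $m>\rho$ be prime. Then $\kappa\equiv2-\rho\not\equiv0\pmod m$. By Dirichlet's theorem there are infinitely many admissible triples $(m,\rho,N)$. In view of proposition \ref{p:main}, it suffices to prove that $W(m,\rho)$ is of general type for large $m$.

Let $\Lambda$ be the set of integer vectors $J$ with $0<j_1<\dots<j_\rho<M/2$ whose sum is $M$ or $2M$. By lemma \ref{l:forms}, each $J\in\Lambda$ gives a canonical form $\Omega_J$ on a smooth projective model of $W$. Since $\rho\ge6$, the open simplex $0<t_1<\dots<t_\rho<1/2$ meets both hyperplanes $\sum t_i=1$ and $\sum t_i=2$. So, for large $M$, the set $\Lambda$ contains:
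\begin{itemize}
\item a vector $J^0$ with sum $M$;
\item the vectors $J^i=J^0+\mathbf e_i-\mathbf e_\rho$, $1\le i<\rho$, where $\mathbf e_1,\dots,\mathbf e_\rho$ is the standard basis;
\item a vector $J^\rho$ with sum $2M$.
\end{itemize}
The differences $J^i-J^0$, $1\le i\le\rho$, are linearly independent.

Up to a factor independent of $J$, the form $\Omega_J$ is $\det(w_a^{j_b})$. The leading monomial of this determinant, for the lexicographic order with $w_\rho>\dots>w_1$, is $w_1^{j_1}\cdots w_\rho^{j_\rho}$. Consequently distinct monomials in the $\rho$ functions $\Omega_{J^i}/\Omega_{J^0}$ have distinct leading exponents, and these functions are algebraically independent. The canonical map of $W$ is therefore generically finite onto its image.
\end{proof}

Our results leave several questions open. Primality of the degree was used in lemma \ref{l:z}, and we do not know how to avoid it.

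\begin{prob}
Does $\A(3,d)$ have a non-unirational component for every large $d$? What is the smallest degree in which this happens?
\end{prob}

We have only obtained varieties built from the curves $w^M=z^2-1$.

\begin{prob}
Is every irreducible variety defined over $\overline{\mathbb Q}$ dominated by a component of some $\A(3,d)$?
\end{prob}

Finally, our degree is large, although it does not depend on $n$.

\begin{prob}
Does the variety $\A(n,2)$ of quadratic automorphisms have a non-unirational component for large $n$?
\end{prob}

\end{document}
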